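\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exs}[thm]{Examples}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{thm}

\newcommand{\sO}{\mathcal O}
\newcommand{\sS}{\mathcal S}
\newcommand{\Fx}{F^\times}
\newcommand{\tphi}{\tilde\phi}
\newcommand{\tpi}{\tilde\pi}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Modular Representations of $p$-adic $SL_n$]
{Parametrizing Modular Representations of $p$-adic $SL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a non-archimedean local field of residual characteristic $p$.
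The irreducible smooth representations of $SL_n(F)$ over
$\overline{\mathbb F}_\ell$ are classified for all $n$ and all
$\ell\ne p$. The packet belonging to a parameter is the character group
of an explicit finite group scheme, which may be non-reduced when $\ell$
divides $n$. We also prove that the decomposition matrix of $SL_n(F)$
contains a unitriangular block involving every modular irreducible
representation. A final section counts the packets at bad primes.
\end{abstract}

\maketitle

Du and Scott \cite{DS} reach the Hecke algebra of type $D$ through a
graded Clifford system of type $B$. Hom spaces over the small algebra
break up into ordinary and twisted Hom spaces over the large one. The
twisted spaces survive only for suitably balanced labels, and a base
change property for them leads to a unitriangular block in the
decomposition matrix. We take a similar Clifford-theoretic view of the pair
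$SL_n(F)\subset GL_n(F)$, where $F$ is a non-archimedean local field, and
classify the $\ell$-modular irreducible representations of
$SL_n(F)$.

Those of $GL_n(F)$ were classified by Vign\'eras \cite{V2}, \cite{V3}, so
the problem is to decide how they split on restriction. In characteristic
zero one counts self-twists \cite{GK}, \cite{T}. This fails when $\ell$
divides $n$, since there are no modular characters of order $\ell$. As far
as we know, the full answer in that case had been found only for $n=2$
\cite{CLL}, \cite{HV}. (Remarks \ref{earlier} describe the earlier work.)
The answer for all $n$ is as follows. A parameter of Vign\'eras amounts
to a sequence $\phi=(\phi_1,\phi_2,\dots)$ of semisimple representations
of the Weil group $W$. Write $\bar w\in\Fx$ for the image of $w\in W$,
and put
$$N(\phi)=\big\langle\,\bar w^{\,i}\ \big|\ 
\tr\textstyle\bigwedge^i\phi_j(w)\ne0\text{ for some }j\,\big\rangle .$$
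Then the constituents of the restriction are indexed by $\Fx/N(\phi)$.

Section 1 introduces gradings and degenerate Whittaker spaces, and Section
2 recalls the theory for $GL_n(F)$. Twisted Hom spaces are computed in
Section 3, which also disposes of the good primes. In Section 4 we show
that balanced parameters lift to balanced parameters in characteristic
zero; this will bound the length of a restriction from below. The upper
bound comes, in Section 5, from the integral Bernstein centre. Section 6
contains the main results, namely the classification and the
unitriangularity theorem. Section 7 makes the bad prime case explicit and
ends with some open questions.

\section{Graded modules and degenerate Whittaker spaces}

\noindent{\bf Notation.}
The field $F$ may have any characteristic. Its residue field has $q$
elements and characteristic $p$, and $\ell\ne p$ is a prime. Put
$$K=\overline{\mathbb Q}_\ell,\qquad \sO=\overline{\mathbb Z}_\ell,\qquad
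k=\overline{\mathbb F}_\ell ,$$
and let $R$ stand for $K$ or $k$. We fix $q^{1/2}\in\sO$ and a non-trivial
character $\psi:F\to\sO^\times$. All modules and characters are smooth.
Put $G_m=GL_m(F)$, $G=G_n$ and $S=SL_n(F)$. Let $W=W_F$ be the Weil group,
and $w\mapsto\bar w$ the reciprocity map from $W$ onto $\Fx$.
Representations of Weil groups are finite dimensional. A character of
$\Fx$, such as the absolute value $\nu$, is regarded as a character of $W$
and, through the determinant, of $G_m$. Characters of finite order with
values in $k$ are identified with their Teichm\"uller lifts.

By a {\it finite quotient} of $\Fx$ we mean a quotient $C$ by an open
subgroup of finite index. Put $\hat C=\Hom(C,K^\times)$, and let $G_C$ be
the kernel of $\det:G\to C$. A {\it $C$-grading} of a $G$-module $V$ is a
decomposition
$$V=\bigoplus_{c\in C}V_c\quad\text{with}\quad gV_c=V_{\det(g)c}\quad
(g\in G).$$
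Thus $V$ has a $C$-grading if and only if it is induced from $G_C$.

For a partition $\mu=(\mu_1\ge\cdots\ge\mu_t>0)$ of $n$, let
$M_\mu=G_{\mu_t}\times\cdots\times G_{\mu_1}$ be the block diagonal
subgroup, and $J_\mu$ the normalized Jacquet functor for the corresponding
upper triangular parabolic subgroup. Let $U$ be the upper unitriangular
group, and put $\psi_\mu(u)=\psi(\sum u_{i,i+1})$, summed over the
positions $(i,i+1)$ lying in a diagonal block. We write $\Wh_\mu(V)$ for
the largest quotient of $V$ on which $U$ acts by $\psi_\mu$. It is a
quotient of $J_\mu(V)$ and depends only on $V|_S$. Since $U$ is an
increasing union of pro-$p$ groups, $\Wh_\mu$ is exact, over $\sO$ as well
as over $R$. Since $U\subset S$, a grading of $V$ passes to $J_\mu(V)$ and
to $\Wh_\mu(V)$. An irreducible $M_\mu$-module is {\it generic} if it has
a non-zero quotient on which $U\cap M_\mu$ acts by $\psi_\mu$.

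\begin{lem}\label{line}
Let $V$ be a $C$-graded $R[G]$-module of finite length with
$\dim\Wh_\mu(V)=1$. Choose a composition series of $V$ as a graded module,
and let $V'$ be the factor with $\Wh_\mu(V')\ne0$. Then $V'$ is
irreducible as an ungraded module.
\end{lem}

\begin{proof}
A $G_C$-submodule $Y$ of $V'_c$ generates a graded submodule whose part of
degree $c$ is $Y$. So each $V'_c$ is irreducible over $G_C$. There is
exactly one degree $c_0$ with $\Wh_\mu(V'_{c_0})\ne0$. Suppose that
$V'_c\cong V'_{c'}$. Transporting this isomorphism by an element of $G$,
we get $V'_{c_0}\cong V'_{c_0c'/c}$, and hence $c=c'$. The $V'_c$ are
therefore pairwise non-isomorphic. It follows that every $G$-submodule of
$V'$ is graded.
\end{proof}

\section{Parameters and balanced representations}

A {\it parameter} of degree $n$ over $R$ is a sequence
$\phi=(\phi_1,\phi_2,\dots)$ of semisimple $R$-representations of $W$,
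taken up to isomorphism, with $\sum_jj\dim\phi_j=n$. Put
$$\phi^{(i)}=\nu^{1-i}\otimes\bigoplus_{j\ge i}\phi_j,\qquad
\mu(\phi)=(\dim\phi^{(1)},\dim\phi^{(2)},\dots).$$
Then $\mu(\phi)$ is a partition of $n$. Twisting by a character is done
termwise. A parameter $\tphi$ over $K$ is {\it integral} if every
$\tphi_j$ has a stable lattice. Its {\it reduction} is then obtained by
reducing and semisimplifying each term.

The local Langlands correspondence (\cite{HT}, \cite{H1}, \cite{LRS} over
$K$, and \cite{V3} over $k$) attaches a supercuspidal representation
$\pi(\rho)$ to each irreducible representation $\rho$ of $W$. Form the
multisegment in which the segment
$$(\nu^{1-j}\pi(\rho),\dots,\nu^{-1}\pi(\rho),\pi(\rho))$$
occurs as often as $\rho$ occurs in $\phi_j$. Let $Z(\phi)$ be the
irreducible representation given by this multisegment in the Zelevinsky
classification. We abbreviate $Z((\sigma,0,0,\dots))$ to $Z(\sigma)$.

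Below, $\trianglelefteq$ is the dominance order, and $r_\ell$ denotes the
class of the reduction of a lattice in the Grothendieck group of modules
of finite length. This class does not depend on the lattice, and any
non-zero vector of an integral irreducible representation generates a
lattice \cite[II.4, II.5]{V1}.

\begin{thm}\label{gl}
{\rm(\cite{Z}, \cite[V]{V2}, \cite[1.6, 1.8]{V3}, \cite[\S9]{MS})}

$(a)$ The map $\phi\mapsto Z(\phi)$ is a bijection from the parameters of
degree $n$ over $R$ to the isomorphism classes of irreducible
$R[G]$-modules. It commutes with twisting by characters.

$(b)$ Let $\mu=\mu(\phi)$ have $t$ parts. Then $\Wh_\lambda(Z(\phi))=0$
unless $\lambda\trianglelefteq\mu$, and $\dim\Wh_\mu(Z(\phi))=1$. The
unique generic composition factor of $J_\mu(Z(\phi))$ is
$Z(\phi^{(t)})\boxtimes\cdots\boxtimes Z(\phi^{(1)})$.

$(c)$ If $\tphi$ is integral with reduction $\phi$, then $Z(\tphi)$ is
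integral, and $r_\ell(Z(\tphi))$ is the sum of $Z(\phi)$ and of modules
$Z(\phi')$ with $\mu(\phi')\vartriangleleft\mu(\phi)$.
\end{thm}

The last sentence of (b) can be read off from the geometric lemma, applied
to the representation induced from the segments. In a generic term each
block receives at most one member of each segment. The block $G_{\mu_1}$
must therefore receive the last member of every segment, the block
$G_{\mu_2}$ the last member of everything that remains, and so on.

\begin{defn}\label{N}
For a representation $\sigma$ of $W$ over $R$, let $N(\sigma)$ be the
subgroup of $\Fx$ generated by the elements $\bar w^{\,i}$, where
$w\in W$, $i\ge1$ and $\tr\bigwedge^i\sigma(w)\ne0$. For a parameter
$\phi$, let $N(\phi)$ be the subgroup generated by all the $N(\phi_j)$. We
call $\sigma$ {\it $C$-balanced} if $N(\sigma)$ has trivial image in the
finite quotient $C$. Equivalently, if $o(w)$ is the order of $\bar w$ in
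$C$, then
\begin{equation}\label{bal}
\det(1-T\sigma(w))\in R[T^{o(w)}]\qquad\text{for all }w\in W.
\end{equation}
\end{defn}

\begin{lem}\label{Nprop}
$(a)$ If $\dim\sigma=m>0$, then $N(\sigma)$ is open of finite index and
contains $F^{\times m}$. Hence $N(\phi)$ is open of finite index and
contains $F^{\times n}$.

$(b)$ The group $N(\sigma)$ is unchanged by semisimplification and by
twisting. If two of $\sigma$, $\sigma'$, $\sigma\oplus\sigma'$ are
$C$-balanced, so is the third. If $\sigma$ is the reduction of
$\tilde\sigma$, then $N(\sigma)\subseteq N(\tilde\sigma)$.

$(c)$ Let $\sigma$ be semisimple and $\eta:\Fx\to R^\times$ a character.
Then $\sigma\otimes\eta\cong\sigma$ if and only if $\eta$ is trivial on
$N(\sigma)$.

$(d)$ The group $N(\phi)$ is also generated by the $N(\phi^{(i)})$.
\end{lem}

\begin{proof}
Taking $i=m$ gives $F^{\times m}\subseteq N(\sigma)$. Now let $i=1$ if
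$R=K$, and let $i$ be the $\ell$-part of $m$ if $R=k$. For
$w\in\ker\sigma$ we have $\tr\bigwedge^i\sigma(w)=\binom mi\ne0$. So
$N(\sigma)$ contains the $i$th powers of an open subgroup. It is open
because $p\nmid i$, and of finite index because $\Fx/F^{\times m}$ is
compact. Since $n=\sum j\dim\phi_j$, this proves (a).

The power series in $T^{o(w)}$ with constant term $1$ form a group under
multiplication. With (\ref{bal}), this gives the second assertion of (b);
the other two are clear. Twisting by $\eta$ multiplies
$\tr\bigwedge^i\sigma(w)$ by $\eta(\bar w^{\,i})$, so (c) follows from the
Brauer--Nesbitt theorem. Finally, by (b), all the $\phi_j$ are
$C$-balanced if and only if all the $\phi^{(i)}$ are. The two subgroups in
(d) are open of finite index by (a), so they coincide.
\end{proof}

\section{The good prime case: twisted Hom spaces}

An irreducible $R[G]$-module is semisimple of finite length over $S$, and
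every irreducible $R[S]$-module occurs in such a restriction. See \cite{T}
in characteristic zero, and \cite{H2}, \cite{C} in general. All these
irreducible modules are admissible, so Schur's lemma applies to them
\cite[II.2]{V1}. The next lemma is standard; its proof is that of
Tadi\'c \cite{T}.

\begin{lem}\label{cliff}
Let $\pi=Z(\phi)$ and $\mu=\mu(\phi)$.

$(a)$ The module $\pi|_S$ is multiplicity free, and exactly one of its
constituents, denoted $\pi_1$, has $\Wh_\mu(\pi_1)\ne0$. The stabilizer of
$\pi_1$ in $G$ is $\det^{-1}(N_\pi)$, for an open subgroup
$N_\pi\supseteq F^{\times n}$ of finite index in $\Fx$. Putting
$\pi_{\det g}=g\pi_1$, we obtain a grading
$$\pi=\bigoplus_{a\in\Fx/N_\pi}\pi_a .$$

$(b)$ The module $\pi$ has a $C$-grading if and only if $N_\pi$ has
trivial image in $C$.

$(c)$ Two irreducible $R[G]$-modules have a common constituent over $S$ if
and only if they differ by a twist.
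\end{lem}

\begin{proof}
The constituents of $\pi|_S$ are conjugate under $G$ and so have a common
multiplicity. The first assertion thus follows from $\dim\Wh_\mu(\pi)=1$.
The stabilizer of $\pi_1$ contains $S$, the centre of $G$, and the
stabilizer of any non-zero vector of $\pi_1$. This gives (a).

Suppose $\pi$ is $C$-graded. Each homogeneous part is an $S$-submodule, so
by (a) one of them contains $\pi_1$. An element stabilizing $\pi_1$ must
then lie in $G_C$. For the converse in (b), coarsen the grading of (a).

If $\pi'|_S$ also contains a copy of $\pi_1$, then $\pi$ and $\pi'$ are
both induced from extensions of $\pi_1$ to $\det^{-1}(N_\pi)$. By Schur's
lemma these extensions differ by a character of $N_\pi$, which extends to
$\Fx$. This proves (c), the converse being clear.
\end{proof}

The group $N_\pi$ controls the twisted Hom spaces over every base. For a
commutative $R$-algebra $A$, write $\pi_A=\pi\otimes_RA$.

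\begin{lem}\label{hom}
For every character $\eta:\Fx\to A^\times$, we have
$$\Hom_{A[G]}(\pi_A,\pi_A\otimes\eta)\cong
\{x\in A\mid\eta(a)x=x\text{ for all }a\in N_\pi\}.$$
Moreover, $\pi_A\cong\pi_A\otimes\eta$ if and only if $\eta$ is trivial on
$N_\pi$.
\end{lem}

\begin{proof}
Since $\pi$ is finitely generated over $S$, we have
$\End_{A[S]}(\pi_A)=\End_{R[S]}(\pi)\otimes A$. So an $S$-endomorphism is
a family of scalars $x_a\in A$, one for each constituent $\pi_a$. It is a
$G$-map to $\pi_A\otimes\eta$ exactly when $x_{ba}=\eta(b)x_a$ for all
$b\in\Fx$. Such a family is determined by $x=x_1$, subject to the stated
condition, and it is invertible exactly when $x$ is a unit.
\end{proof}

\begin{cor}\label{good}
Assume that $R=K$, or that $R=k$ and $\ell\nmid n$. Then
$N_{Z(\phi)}=N(\phi)$ for every parameter $\phi$.
\end{cor}

\begin{proof}
Both groups contain $F^{\times n}$, so their indices are invertible in
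$R$. Each is therefore determined by the $R$-valued characters trivial on
it. By (\ref{hom}), (\ref{gl}a) and (\ref{Nprop}c), these are in both
cases the characters which fix $\phi$.
\end{proof}

\begin{rems}\label{earlier}
(a) Corollary \ref{good} is not new. Over $K$ it restates results of
Gelbart--Knapp \cite{GK} and Tadi\'c \cite{T}, and their argument works
equally when $\ell\nmid n$. The decomposition into twisted Hom spaces used
in \cite[\S7]{DS} has the same limitation, in that the index $2$ is
inverted there.

(b) For arbitrary $\ell$, Cui \cite{C} constructs the cuspidal
representations of $SL_n(F)$ from types. The modular packets of $SL_2(F)$
are described by Cui, Lanard and Lu \cite{CLL} for odd $p$, and by
Henniart and Vign\'eras \cite{HV} for all $p$.

(c) For the finite groups $SL_n(q)$, the length of a restriction was found
by Kleshchev and Tiep \cite{KT}, who single out $\ell\mid\gcd(n,q-1)$ as
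the difficult case. We owe to their work the idea of bounding the length
from below by means of a well chosen representation in characteristic
zero. For a finite group one can finish by counting $\ell$-regular
classes. No such count is available here, and Section 5 takes its place.
\end{rems}

\section{The base change property}

The aim of this section is to lift a balanced representation of $W$ over
$k$ to a balanced one over $K$. We need two lemmas, in which $E$ is a
finite extension of $F$. Note that a representation of $W_E$ over $k$ has
finite image, since $GL_m(k)$ is a torsion group, and that this image is
solvable.

\begin{lem}\label{isaacs}
Let $\rho$ be an irreducible representation of $W_E$ over $k$, and let $X$
be a finite group of $k$-valued characters of $W_E$ which fix $\rho$. Then
$\rho$ has a lift $\tilde\rho$ to $K$, with finite image, which is fixed
by $X$.
\end{lem}

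\begin{proof}
Let $\Gamma$ be a finite solvable quotient of $W_E$ through which $\rho$
and $X$ factor. Isaacs \cite[\S7, \S10]{I} attaches to every finite
solvable group $\Gamma$ a set $B_{\ell'}(\Gamma)$ of ordinary irreducible
characters with two properties. Reduction maps it bijectively onto the set
of irreducible Brauer characters; and, for $H$ normal in $\Gamma$, all
constituents of the restrictions of its members lie in $B_{\ell'}(H)$.

Let $\tilde\rho$ be the lift of $\rho$ in $B_{\ell'}(\Gamma)$. Take
$\eta\in X$, with order $d$ and kernel $H$. As $\ell\nmid d$ and
$\rho\otimes\eta\cong\rho$, the restriction $\rho|_H$ has $d$ distinct
constituents. The constituents of $\tilde\rho|_H$ have irreducible
reductions, so there are at least $d$ distinct ones. Hence $\tilde\rho$ is
induced from $H$, and is fixed by $\eta$.
\end{proof}

\begin{lem}\label{tame}
For each $a\ge0$ there is a representation $\tau$ of $W_E$ over $K$, of
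dimension $\ell^a$, whose image is a finite $\ell$-group and which is
fixed by every character of order dividing $\ell^a$.
\end{lem}

\begin{proof}
Let $Q$ be the order of the residue field of $E$, and $\varpi$ a
uniformizer. Put $m=\ell^a$ and $g=\gcd(m,Q-1)$. Since $\ell\ne p$, the
characters of $E^\times$ of order dividing $m$ are generated by an
unramified character $\chi_1$ of order $m$ and a tame character $\chi_2$
of order $g$ with $\chi_2(\varpi)=1$.

Let $E'/E$ be unramified of degree $m$. The tame characters of
$E'^\times$ trivial on $\varpi$ form a cyclic group $Y$ of order $Q^m-1$.
Some $\gamma\in\operatorname{Gal}(E'/E)$ acts on $Y$ by the $Q_1$th power,
where $Q_1=Q^{m/g}$. The image of $\theta\mapsto\theta^{Q_1-1}$ on $Y$ has
order $1+Q_1+\cdots+Q_1^{g-1}$, which is divisible by $g$ because
$Q_1\equiv1\pmod g$. This image therefore contains
$\chi_2'=\chi_2\circ N_{E'/E}$. So there is $\theta\in Y$ with
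$\theta^\gamma=\theta\chi_2'$. Passing to its $\ell$-part, we may take
$\theta$ of $\ell$-power order.

Put $\tau=\Ind_{W_{E'}}^{W_E}\theta$. It has dimension $m$, and its image
is a finite $\ell$-group. It is fixed by $\chi_1$, which is trivial on
$W_{E'}$. Finally,
$\tau\otimes\chi_2\cong\Ind\theta^\gamma\cong\tau$.
\end{proof}

Fix a finite quotient $C=C'\times C''$ of $\Fx$, where $C''$ is the Sylow
$\ell$-subgroup. Let $H$ be the kernel of $W\to C''$. Given an irreducible
representation $\rho$ of $W$ over $k$, choose an irreducible constituent
$\rho_0$ of $\rho|_H$. Its stabilizer in $W$ is $W_E$, for an abelian
$\ell$-extension $E/F$, and we put
$$B_\rho=W_E/H\subseteq C''.$$
Since $W/H$ is an $\ell$-group, Green's theorem \cite[8.11]{N} applies. It
says that $\rho$ is the only irreducible representation of $W$ lying over
$\rho_0$, and that $\rho|_H$ is multiplicity free. Thus $\rho_0$ extends
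to a representation $\rho'$ of $W_E$, and $\rho=\Ind_{W_E}^W\rho'$.

\begin{thm}\label{lift}
Let $\sigma=\bigoplus_\rho\rho^{\oplus m_\rho}$ be a semisimple
representation of $W$ over $k$. The following are equivalent.

$(a)$ The representation $\sigma$ is $C$-balanced.

$(b)$ The group $X=\Hom(C,k^\times)$ fixes $\sigma$, and $b^{m_\rho}=1$
for all $\rho$ and all $b\in B_\rho$.

$(c)$ The representation $\sigma$ is the reduction of a $C$-balanced
representation over $K$ with finite image.
\end{thm}

\begin{proof}
Lemma \ref{Nprop}b shows that (c) implies (a).

Assume (b). The multiplicities are constant on $X$-orbits, so it is enough
to lift
$$\sigma_0=\Big(\bigoplus_{\eta\in X/X_\rho}\rho\otimes\eta\Big)^{\oplus\ell^a},$$
where $m_\rho>0$, $X_\rho$ is the stabilizer of $\rho$ in $X$, and
$\ell^a$ is the $\ell$-part of $m_\rho$. The group $X_\rho$ acts by
twisting on the set of conjugates of $\rho'$, which are the constituents
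of $\rho|_{W_E}$. This action commutes with the simply transitive action
of the $\ell$-group $W/W_E$. As $X_\rho$ has order prime to $\ell$, it
must act trivially. Let $\tilde\rho'$ be an $X_\rho$-fixed lift of $\rho'$
as in (\ref{isaacs}), take $\tau$ as in (\ref{tame}), and put
$$\Sigma=\Ind_{W_E}^W(\tilde\rho'\otimes\tau).$$
The reduction of $\tau$ is trivial, so that of $\Sigma$ is
$\rho^{\oplus\ell^a}$. Clearly $X_\rho$ fixes $\Sigma$. The restriction to
$W_E$ of a character of $C''$ factors through $B_\rho$, and so has order
dividing $\ell^a$ by (b). It fixes $\tau$; hence all characters of $C''$
fix $\Sigma$. Therefore $\bigoplus_{\eta\in X/X_\rho}\Sigma\otimes\eta$ is
a lift of $\sigma_0$ fixed by $\hat C$. It is $C$-balanced by
(\ref{Nprop}c), and (c) follows.

Now assume (a). Then $X$ fixes $\sigma$, by (\ref{Nprop}c). Call $\rho$
{\it bad} if $m_\rho$ does not annihilate $B_\rho$, and suppose that some
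$\rho$ is bad. Apply the implications already proved with $C''$ in place
of $C$. They show that $\rho^{\oplus m_\rho}$ is $C''$-balanced whenever
$\rho$ is not bad. By (\ref{Nprop}b), the sum $\sigma_1$ of the bad
isotypic components is then $C''$-balanced too.

Let $\ell^s$ be the largest power of $\ell$ dividing $m_\rho$ for all bad
$\rho$, and write $\sigma_1=\xi^{\oplus\ell^s}$. Fix a bad $\rho$ for
which $m=m_\rho/\ell^s$ is prime to $\ell$, and let $g\in W_E$. The module
$\xi|_H$ is semisimple, and its $\rho_0$-isotypic component is
$(\rho')^{\oplus m}$ as a $W_E$-module. By the density theorem, there is
$x\in k[H]$ which kills the other isotypic components and acts on $\rho_0$
as $\rho'(g)^{-1}e$, where $e$ is an operator of trace $1$. Then
$\tr\xi(gx)=m\ne0$. Hence $\tr\xi(gh)\ne0$ for some $h\in H$. The
coefficient of $T^{\ell^s}$ in
$$\det(1-T\sigma_1(gh))=\det(1-T\xi(gh))^{\ell^s}$$
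is $(-\tr\xi(gh))^{\ell^s}$, which is non-zero. Since $\sigma_1$ is
$C''$-balanced, $g^{\ell^s}$ has trivial image in $C''$. As $g$ was
arbitrary, $\ell^s$ annihilates $B_\rho$. But $\ell^s$ divides $m_\rho$
and $\rho$ is bad. This contradiction proves (b).
\end{proof}

\begin{cor}\label{liftpar}
Every parameter $\phi$ over $k$ is the reduction of an integral parameter
$\tphi$ with $N(\tphi)=N(\phi)$.
\end{cor}

\begin{proof}
Apply the theorem to each $\phi_j$, with $C=\Fx/N(\phi)$. This gives a
lift with $N(\tphi)\subseteq N(\phi)$. The other inclusion is in
(\ref{Nprop}b).
\end{proof}

\section{Homogeneous elements of the Bernstein centre}

Recall that an element $z$ of the centre of a module category is a natural
endomorphism of the identity functor. We write $z_V$ for its action on
$V$. In particular, $z_V$ preserves every submodule of $V$.

\begin{thm}\label{centre}
{\rm(\cite{HM}, \cite[IX.7]{FS})}
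Let $w\in W$ and $1\le i\le m$. The centre of the category of smooth
$\sO[G_m]$-modules contains an element $z_{w,i}$ which, for every
parameter $\phi$ of degree $m$ over $K$, acts on $Z(\phi)$ by the scalar
$$\tr\textstyle\bigwedge^i(\phi^{(1)}\oplus\phi^{(2)}\oplus\cdots)(w).$$
\end{thm}

The direct sum here is the semisimple Langlands parameter of $Z(\phi)$.
The content of the theorem is that $z_{w,i}$ is defined over $\sO$. For
$p$-adic fields this is part of the local Langlands correspondence in
families of Helm and Moss. Fargues and Scholze obtain it for all $F$, with
$z_{w,i}$ an excursion operator. By (\ref{liftpar}) and (\ref{gl}c), the
same formula gives the action of $z_{w,i}$ on $Z(\phi)$ when $\phi$ is a
parameter over $k$.

\begin{lem}\label{degree}
If $V$ is a $C$-graded $k[G_m]$-module, then
$z_{w,i}V_c\subseteq V_{c\bar w^{\,i}}$ for all $c\in C$.
\end{lem}

\begin{proof}
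Put $z=z_{w,i}$ and let $v\in V_c$. Choose a compact open subgroup $D$ of
$G_m$ which fixes $v$ and has trivial image in $C$. Grade the permutation
module $\sO[G_m/D]$ by giving $gD$ the degree $\det(g)c$. Then
$gD\mapsto gv$ defines a graded homomorphism to $V$. Since $\sO[G_m/D]$
embeds in $P=K[G_m/D]$, it suffices to prove the assertion for $P$.

Let $\chi\in\hat C$. The rule $Y\mapsto z_{Y\otimes\chi}$ defines a
central element for the category of $K[G_m]$-modules. By (\ref{gl}a) and
(\ref{centre}), it agrees with $\chi(\bar w)^iz$ on all irreducible
modules. Over $K$ a central element is determined by its action on the
irreducible modules \cite{B}. Hence
$z_{P\otimes\chi}=\chi(\bar w)^iz_P$ as linear operators on $P$.

Let $\theta$ act on each $P_b$ by the scalar $\chi(b)$. Then $\theta$ is
an isomorphism $P\to P\otimes\chi$, and naturality gives
$\theta z_P=\chi(\bar w)^iz_P\theta$. So, for $y\in P_b$, the vector $zy$
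is an eigenvector of $\theta$ with eigenvalue $\chi(b\bar w^{\,i})$, or is
zero. This holds for all $\chi$, and therefore
$zy\in P_{b\bar w^{\,i}}$.
\end{proof}

\begin{thm}\label{upper}
For every parameter $\phi$ over $k$, we have
$N(\phi)\subseteq N_{Z(\phi)}$.
\end{thm}

\begin{proof}
Put $\pi=Z(\phi)$, $\mu=\mu(\phi)$ and $C=\Fx/N_\pi$. The $C$-grading of
$\pi$ passes to $J_\mu(\pi)$, which is then a graded module for each
factor $G_{\mu_j}$ of $M_\mu$. Fix $j$, and let $z=z_{w,i}$ be the central
element for $G_{\mu_j}$. By naturality, its action on $J_\mu(\pi)$
commutes with all of $M_\mu$. So $z$ acts on the graded quotient
$\Wh_\mu(\pi)$, and it does so with degree $\bar w^{\,i}$, by
(\ref{degree}).

On the other hand, $\Wh_\mu(\pi)$ is a line. By exactness, $z$ acts on it
by the same scalar as on the generic composition factor of $J_\mu(\pi)$.
Over $G_{\mu_j}$ that factor is a direct sum of copies of $Z(\phi^{(j)})$,
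by (\ref{gl}b). The scalar is thus $\tr\bigwedge^i\phi^{(j)}(w)$.

A non-zero homogeneous operator on a graded line has degree $1$. Hence
$\bar w^{\,i}\in N_\pi$ whenever this scalar is non-zero. That is,
$N(\phi^{(j)})\subseteq N_\pi$ for all $j$. Now apply (\ref{Nprop}d).
\end{proof}

\section{Parametrizing the representations of $SL_n(F)$}

We first compare the two characteristics, keeping the labels of Lemma
\ref{cliff}a.

\begin{lem}\label{reduce}
Let $\tphi$ be an integral parameter with reduction $\phi$, and put
$\tpi=Z(\tphi)$, $\pi=Z(\phi)$. Then $N_\pi\subseteq N_{\tpi}$. For
$a\in\Fx/N_{\tpi}$, the $S$-module $\tpi_a$ is integral, and
\begin{equation}\label{dec}
r_\ell(\tpi_a)=\sum_{b\in\Fx/N_\pi,\ b\mapsto a}\pi_b\ +\ \cdots,
\end{equation}
where the omitted terms are of the form $Z(\phi')_c$ with
$\mu(\phi')\vartriangleleft\mu(\phi)$.
\end{lem}

\begin{proof}
Put $C=\Fx/N_{\tpi}$ and $\mu=\mu(\tphi)=\mu(\phi)$. A non-zero vector of
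$\tpi_1$ generates a $G$-stable lattice $L$. As the vector is homogeneous,
$L$ is $C$-graded, and $L_a$ is an $S$-stable lattice in $\tpi_a$. The
graded module $V=k\otimes_\sO L$ has finite length, and
$\dim\Wh_\mu(V)=1$ by (\ref{gl}b,c). Let $V'$ be the graded composition
factor given by Lemma \ref{line}. It is irreducible with
$\Wh_\mu(V')\ne0$, so $V'\cong\pi$. Thus $\pi$ has a $C$-grading, and
$N_\pi\subseteq N_{\tpi}$ by (\ref{cliff}b).

For $a\ne1$, exactness gives $\Wh_\mu(L_a)\subseteq\Wh_\mu(\tpi_a)=0$, and
hence $\Wh_\mu(V'_a)=0$. Therefore $\pi_1\subseteq V'_1$, and
$V'_a=\bigoplus_{b\mapsto a}\pi_b$ for all $a$. By (\ref{gl}c), the other
graded composition factors of $V$ involve only modules $Z(\phi')$ with
$\mu(\phi')\vartriangleleft\mu$. Taking parts of degree $a$, we obtain
(\ref{dec}).
\end{proof}

We can now remove the restriction on $\ell$ from Corollary \ref{good}.

\begin{thm}\label{main}
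Let $n\ge1$ and $\ell\ne p$ be arbitrary. For every parameter $\phi$ of
degree $n$ over $k$, we have
$$N_{Z(\phi)}=N(\phi).$$
Thus $Z(\phi)$ restricts to $SL_n(F)$ as a direct sum of exactly
$[\Fx:N(\phi)]$ pairwise non-isomorphic irreducible modules. As $\phi$
runs over representatives of the parameters up to twist, and $a$ over
$\Fx/N(\phi)$, the modules $Z(\phi)_a$ form a complete and irredundant
list of the irreducible smooth $k$-representations of $SL_n(F)$.
\end{thm}

\begin{proof}
Choose $\tphi$ as in (\ref{liftpar}). Applying, in turn, (\ref{upper}),
(\ref{reduce}), (\ref{good}) and (\ref{liftpar}), we get
$$N(\phi)\subseteq N_{Z(\phi)}\subseteq N_{Z(\tphi)}=N(\tphi)=N(\phi).$$
The remaining assertions follow from (\ref{cliff}) and (\ref{gl}a).
\end{proof}

For a commutative $k$-algebra $A$, let $\sS_\phi(A)$ be the group of
characters $\eta:\Fx\to A^\times$ such that
$$\det\big(1-T\eta(\bar w)\phi_j(w)\big)=\det\big(1-T\phi_j(w)\big)
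\quad\text{for all }w\text{ and }j.$$

\begin{cor}\label{scheme}
The functor $\sS_\phi$ is the finite group scheme
$\Spec k[\Fx/N(\phi)]$. The constituents of $Z(\phi)|_S$ are indexed by
the characters of $\sS_\phi$. Moreover,
$Z(\phi)_A\otimes\eta\cong Z(\phi)_A$ if and only if
$\eta\in\sS_\phi(A)$.
\end{cor}

\begin{proof}
A non-zero element of $k$ is a unit in $A$. Comparing coefficients, we see
that $\eta\in\sS_\phi(A)$ exactly when $\eta$ is trivial on $N(\phi)$. The
rest follows from (\ref{main}) and (\ref{hom}).
\end{proof}

\begin{cor}\label{ai}
Let $E/F$ be a cyclic extension, of degree possibly divisible by $\ell$.
Then $Z(\phi)$ is induced from $\det^{-1}(N_{E/F}E^\times)$ if and only if
each $\phi_j$ is the semisimplification of a representation induced from
$W_E$.
\end{cor}

\begin{proof}
Put $C=\Fx/N_{E/F}E^\times$. By (\ref{cliff}b) and (\ref{main}), the first
condition says that each $\phi_j$ is $C$-balanced. On an induced
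representation, $w$ permutes the summands in cycles of length $o(w)$, so
(\ref{bal}) holds. Conversely, a $C$-balanced $\phi_j$ has a semisimple
lift fixed by $\hat C$, by (\ref{lift}) and (\ref{Nprop}c). Since $C$ is
cyclic, such a lift is induced from $W_E$, by Clifford theory. Now reduce.
\end{proof}

The next result is the analogue for $SL_n(F)$ of \cite[7.4]{DS}. For the
finite groups $SL_n(q)$, compare \cite{KT} and Denoncin \cite{D}.

\begin{thm}\label{tri}
The decomposition matrix of $SL_n(F)$ contains a unitriangular block whose
columns are indexed by all the modular irreducible representations. More
precisely, choose one parameter $\phi$ over $k$ in each twist class, and a
lift $\tphi$ as in {\rm(\ref{liftpar})}. Then, for $a\in\Fx/N(\phi)$,
$$r_\ell(Z(\tphi)_a)=Z(\phi)_a+\big(\text{terms }Z(\phi')_c\text{ with }
\mu(\phi')\vartriangleleft\mu(\phi)\big).$$
These classes form a $\mathbb Z$-basis of the Grothendieck group of
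$k[SL_n(F)]$-modules of finite length. In particular, reduction modulo
$\ell$ maps onto that group.
\end{thm}

\begin{proof}
We have $N_{Z(\tphi)}=N_{Z(\phi)}$ by the proof of (\ref{main}), so the
sum in (\ref{dec}) has a single term. The partition $\mu(\phi)$ is
unchanged by twisting and takes only finitely many values. The basis
assertion therefore follows from (\ref{main}) by induction on the
dominance order.
\end{proof}

\begin{cor}
If $\pi$ is a supercuspidal irreducible $k[G]$-module, then every
constituent of $\pi|_S$ lifts to characteristic zero.
\end{cor}

\begin{proof}
Here $\pi=Z(\rho)$ with $\rho$ irreducible. The chosen lift of $\rho$ is
irreducible, so it corresponds to a cuspidal representation of $G$. The
reduction of the latter is irreducible \cite[III.1.1]{V1}, and no lower
terms occur in (\ref{tri}).
\end{proof}

\section{The bad prime case}

We finish by expressing the size of a packet through the multiplicities in
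its parameter. Let $\ell^r$ be the $\ell$-part of $n$, and put
$C=\Fx/F^{\times\ell^r}$. This group has order $\ell^r\gcd(\ell^r,q-1)$.
For an irreducible representation $\rho$ of $W$ over $k$, let
$B_\rho\subseteq C$ be the subgroup defined before Theorem \ref{lift}.

\begin{thm}\label{count}
Let $\phi_j=\bigoplus_\rho\rho^{\oplus m_{\rho,j}}$, and let $X(\phi)$ be
the group of $k$-valued characters which fix $\phi$. Let $B(\phi)$ be the
subgroup of $C$ generated by the elements $b^{m_{\rho,j}}$, for all
$\rho$, $j$ and $b\in B_\rho$. Then
$$\Fx/N(\phi)\cong\Hom(X(\phi),k^\times)\times C/B(\phi).$$
Hence $Z(\phi)|_S$ has length $|X(\phi)|\cdot[C:B(\phi)]$.
\end{thm}

\begin{proof}
By (\ref{Nprop}c), the first factor is the part of $\Fx/N(\phi)$ of order
prime to $\ell$. Since $F^{\times n}\subseteq N(\phi)$, the Sylow
$\ell$-subgroup is the quotient of $C$ by the image of $N(\phi)$. We must
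show that this image is $B(\phi)$.

Let $D$ be a subgroup of $C$, with preimage $H_D\supseteq H$ in $W$. By
Green's theorem, only one irreducible representation of $H_D$ lies over
$\rho_0$. Its stabilizer in $W$ is therefore $H_DW_E$. In other words, the
subgroup attached to $\rho$ for the quotient $C/D$ is $B_\rho D/D$. By
(\ref{lift}), all the $\phi_j$ are $C/D$-balanced if and only if
$B(\phi)\subseteq D$. So the image of $N(\phi)$ and the group $B(\phi)$
lie in the same subgroups $D$, and are equal.
\end{proof}

\begin{exs}
(a) Suppose that every $\phi_j$ is a sum of characters. Then $B_\rho=C$
for all $\rho$ that occur. If $d$ is the $\ell$-part of the greatest
common divisor of the $m_{\rho,j}$, the length is
$$|X(\phi)|\cdot d\cdot\gcd(d,q-1).$$
The last factor corresponds to the one found in \cite{KT} for the finite
groups. The extra factor $d$ comes from the valuation of the determinant.
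It is present even when $\ell\nmid q-1$.

(b) Let $n=\ell^r$, and let $\phi_1$ be the trivial representation of
dimension $n$. No non-trivial character fixes $\phi$, over $k$ or over any
$k$-algebra, and the centralizer of $\phi$ in $PGL_n$ is the whole group.
Nevertheless the packet has $n\gcd(n,q-1)$ members. So neither the
component group of the centralizer nor the scheme of self-twists of $\phi$
describes the packet; one has to stabilize the characteristic polynomials.
For $n=\ell=2$ this is the packet of size $4$ found in \cite{HV}.
\end{exs}

\begin{rems}
(a) We have not computed the lower terms in Theorem \ref{tri}. Their sum
over $a$ is given by the decomposition numbers of $GL_n(F)$, but their
distribution among the members of a packet is a finer question.

(b) Lemma \ref{degree} uses little beyond integral central elements which
behave well under twisting, and it should have analogues for other
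reductive groups. The Whittaker arguments, however, depend on multiplicity
one, which is not available for the inner forms $SL_m(\mathcal D)$ over a
division algebra $\mathcal D$. We do not know what replaces $\sS_\phi$
there.
\end{rems}

\begin{thebibliography}{99}

\bibitem{B} J. Bernstein (written by P. Deligne), {\em Le ``centre'' de
Bernstein}, in Repr\'esentations des groupes r\'eductifs sur un corps
local, Hermann, 1984, 1--32.

\bibitem{C} P. Cui, {\em Modulo $\ell$-representations of $p$-adic groups
$SL_n(F)$}, preprint, 2019.

\bibitem{CLL} P. Cui, T. Lanard and H. Lu, {\em Modulo $\ell$ distinction
problems}, Compositio Math. {\bf 160} (2024).

\bibitem{D} D. Denoncin, {\em Stable basic sets for finite special linear
and unitary groups}, Adv. Math. {\bf 307} (2017), 344--368.

\bibitem{DS} J. Du and L. Scott, {\em Stratifying $q$-Schur algebras of
type $D$}, arXiv preprint, December 1999.

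\bibitem{FS} L. Fargues and P. Scholze, {\em Geometrization of the local
Langlands correspondence}, arXiv:2102.13459.

\bibitem{GK} S. Gelbart and A. Knapp, {\em $L$-indistinguishability and
$R$ groups for the special linear group}, Adv. Math. {\bf 43} (1982),
101--121.

\bibitem{HT} M. Harris and R. Taylor, {\em The geometry and cohomology of
some simple Shimura varieties}, Ann. of Math. Studies {\bf 151}, 2001.

\bibitem{HM} D. Helm and G. Moss, {\em Converse theorems and the local
Langlands correspondence in families}, Invent. Math. {\bf 214} (2018),
999--1022.

\bibitem{H1} G. Henniart, {\em Une preuve simple des conjectures de
Langlands pour $GL(n)$ sur un corps $p$-adique}, Invent. Math. {\bf 139}
(2000), 439--455.

\bibitem{H2} G. Henniart, {\em Repr\'esentations des groupes r\'eductifs
$p$-adiques et de leurs sous-groupes distingu\'es cocompacts}, J. Algebra
{\bf 236} (2001), 236--245.

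\bibitem{HV} G. Henniart and M.-F. Vign\'eras, {\em Representations of
$SL_2(F)$}, Pacific J. Math. (2025).

\bibitem{I} I. M. Isaacs, {\em Characters of $\pi$-separable groups},
J. Algebra {\bf 86} (1984), 98--128.

\bibitem{KT} A. Kleshchev and P. H. Tiep, {\em Representations of finite
special linear groups in non-defining characteristic}, Adv. Math.
{\bf 220} (2009), 478--504.

\bibitem{LRS} G. Laumon, M. Rapoport and U. Stuhler, {\em
$\mathcal D$-elliptic sheaves and the Langlands correspondence}, Invent.
Math. {\bf 113} (1993), 217--338.

\bibitem{MS} A. M\'{\i}nguez and V. S\'echerre, {\em Repr\'esentations
lisses modulo $\ell$ de $GL_m(D)$}, Duke Math. J. {\bf 163} (2014),
795--887.

\bibitem{N} G. Navarro, {\em Characters and blocks of finite groups},
London Math. Soc. Lecture Note Ser. {\bf 250}, 1998.

\bibitem{T} M. Tadi\'c, {\em Notes on representations of non-archimedean
$SL(n)$}, Pacific J. Math. {\bf 152} (1992), 375--396.

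\bibitem{V1} M.-F. Vign\'eras, {\em Repr\'esentations $l$-modulaires d'un
groupe r\'eductif $p$-adique avec $l\ne p$}, Progress in Math. {\bf 137},
Birkh\"auser, 1996.

\bibitem{V2} M.-F. Vign\'eras, {\em Induced $R$-representations of
$p$-adic reductive groups}, Selecta Math. {\bf 4} (1998), 549--623.

\bibitem{V3} M.-F. Vign\'eras, {\em Correspondance de Langlands
semi-simple pour $GL(n,F)$ modulo $\ell\ne p$}, Invent. Math. {\bf 144}
(2001), 177--223.

\bibitem{Z} A. Zelevinsky, {\em Induced representations of reductive
$\mathfrak p$-adic groups II}, Ann. Sci. \'Ecole Norm. Sup. {\bf 13}
(1980), 165--210.

\end{thebibliography}
\end{document}
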